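\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Bx}{Box}
\newcommand{\Rep}{2\mathrm{Rep}}
\newcommand{\SSBim}{\mathrm{SSBim}}
\newcommand{\BrCob}{\mathbf{BrCob}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\DA}{\mathrm{DA}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
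\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\ro}{\mathrm{o}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\ootimes}{\mathbin{\text{\textcircled{$\scriptstyle\otimes$}}}}

\title[Skew Howe duality and bordered HFK]{Skew Howe duality and bordered knot Floer homology for any number of strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We categorify the commuting actions of $U_q(\gl(1|1)^-)$ and $U_q(\gl(n))$ on $\wedge_q^K(\C_q^{1|1}\otimes\C_q^n)$, for all $n$ and $K$, using Manion's standard-basis algebras from bordered knot Floer homology. The case $n=K=2$ is due to Manion, who asked for the general one. Our action comes from an action of all bounded complexes of singular Soergel bimodules, and the 2-morphisms of total degree zero between the images of two bimodules are exactly the bimodule maps.

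We also construct a change-of-basis equivalence with Ozsv\'ath--Szab\'o's algebras for any number of strands, and we identify their crossing bimodules with Rouquier complexes. As a consequence, the braid bimodules in both bases are functorial under $n$-strand braid cobordisms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Knot Floer homology categorifies the Alexander polynomial, the link invariant attached to the vector representation $V$ of $U_q(\gl(1|1))$. Ozsv\'ath and Szab\'o \cite{OSz} refine it to tangles using algebras that categorify $V^{\otimes n}$ in the canonical basis \cite{ManDecat,LM}. For the standard basis, Manion \cite{Man} introduced algebras
\[
\A_{\K}=\A_{K_1}\ootimes\cdots\ootimes\A_{K_n},\qquad \K=(K_1,\dots,K_n),
\]
built from the higher tensor product of Manion--Rouquier \cite{MR}. They are objects of a bicategory $\Rep(\U^-)$ of 2-representations of the categorified negative half of $U_q(\gl(1|1))$, and $\A_\K$ categorifies $\wedge_q^{K_1}V\otimes\cdots\otimes\wedge_q^{K_n}V$.

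By skew Howe duality \cite{QS}, the tensor products with $K_1+\cdots+K_n=K$ are the $\gl(n)$ weight spaces of $\wedge_q^K(\C_q^{1|1}\otimes\C_q^n)$. The main theorem of \cite{Man} (Theorem 1.9 there) lifts the $\gl(n)$ action to $\Rep(\U^-)$ when $n=K=2$, by checking each relation as a matrix identity. The general case is posed in \cite[Remark 1.20]{Man}, and we know of no later progress on it.

We solve this problem by letting a larger 2-category act. Write $\SSBim_K$ for the 2-category of singular Soergel bimodules for $S_K$ over $\F_2$, and $\mathcal K^b(\SSBim_K)$ for its bounded homotopy 2-category. The \emph{total degree} is the sum of the quantum and homological degrees.

\begin{theorem}[cf. Section~\ref{sec:Functor}]\label{thm:IntroMain}
For every $K\geq1$ there is a functor of bicategories
\[
\Psi\colon\mathcal K^b(\SSBim_K)\to\Rep(\U^-),\qquad \K\mapsto\A_\K.
\]
For singular Soergel bimodules $M$ and $M'$, it identifies the bimodule maps $M\to M'$ with the 2-morphisms $\Psi(M)\to\Psi(M')$ of total degree zero. There are no nonzero 2-morphisms $\Psi(M)\to\Psi(M')$ of negative total degree.
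\end{theorem}

Let $\Sc(n,K)$ be the Schur quotient \cite{MSV} of the categorified quantum group $\dot{\U}_q(\gl(n))$.

\begin{theorem}[cf. Section~\ref{sec:Schur}]\label{thm:IntroHowe}
For all $n,K\geq1$ there is a functor $\Sc(n,K)\to\Rep(\U^-)$, $\K\mapsto\A_\K$, that categorifies the commuting actions of $U_q(\gl(1|1)^-)$ and $U_q(\gl(n))$ on $\wedge_q^K(\C_q^{1|1}\otimes\C_q^n)$. For $n=K=2$ its generating 1-morphisms are isomorphic to the trivalent vertex 1-morphisms of \cite{Man}.
\end{theorem}

Since $\Psi$ is defined on complexes, it applies to Rouquier complexes and the maps between them.

\begin{corollary}[cf. Section~\ref{sec:BrCob}]\label{cor:IntroBrCob}
For every $n$ there is a functor from the braid cobordism category $\BrCob(n)$ to $\Rep(\U^-)$ sending the unique object to $\A_{1,\dots,1}$.
\end{corollary}

The corresponding functor in \cite[Corollary 1.12]{Man} is for two strands, and its target omits the $\U^-$ action.

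We avoid checking relations by first constructing the action on other algebras $\B_\K$. Their projective modules are filtered modules over a ring of partially symmetric polynomials, taken modulo the filtrations in which two consecutive steps agree. Bimodules act on these by tensor product. For $\K=(1,\dots,1)$ the algebra $\B_\K$ is a truncation of Ozsv\'ath--Szab\'o's algebra, and the next two theorems are $n$-strand versions of \cite[Theorems 1.13 and 1.14]{Man}.

\begin{theorem}[cf. Section~\ref{sec:COB}]\label{thm:IntroCOB}
For every $\K$, the 2-representations $\B_\K$ and $\A_\K$ are equivalent in $\Rep(\U^-)$.
\end{theorem}

\begin{theorem}[cf. Section~\ref{sec:OSz}]\label{thm:IntroOSz}
For any number of strands, all oriented the same way, Ozsv\'ath--Szab\'o's crossing bimodules over $\B_{1,\dots,1}$ are homotopy equivalent to the bimodules given by Rouquier complexes. In particular, their braid bimodules are functorial under braid cobordisms.
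\end{theorem}

\begin{remark}
Sartori \cite{Sar} has a categorical Hecke action on finite-dimensional algebras defined by a quotient of a category of Soergel modules. Lauda--Manion \cite{LM} show that Ozsv\'ath--Szab\'o's algebras deform these, and they define square-zero $\gl(1|1)$ bimodules over them. Alishahi--Dowlin \cite{AD} place a version of the Ozsv\'ath--Szab\'o crossing bimodules in an oriented skein triangle; see also \cite{ManSing} for singular crossings and \cite{ManKS} for one weight space. Lauda--Licata--Manion \cite{LLM} identify the homology of $\A_{1,\dots,1}$ with Ext groups over Ozsv\'ath--Szab\'o's algebra and conjecture a chain-level lift by disk counts. Theorem~\ref{thm:IntroCOB} is a chain-level result obtained algebraically.

For one-step filtrations, our algebras are Auslander orders as in Lekili--Polishchuk \cite{LP}. Our use of longer filtrations is related to the appearance of Waldhausen's $S_\bullet$-construction in work of Dyckerhoff--Jasso--Lekili \cite{DJL}.
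\end{remark}

\begin{remark}
We do not treat mixed orientations, maxima or minima. We also do not compare our bimodules and maps with new holomorphic curve counts, or with the link cobordism maps of knot Floer homology.
\end{remark}

\subsection*{Organization}
Section~\ref{sec:Prelim} fixes conventions and describes $\A_\K$. In Section~\ref{sec:Filtered} we define $\B_\K$ and the action on it, and in Section~\ref{sec:COB} we prove Theorem~\ref{thm:IntroCOB}. Section~\ref{sec:Howe} proves Theorems~\ref{thm:IntroMain} and \ref{thm:IntroHowe} and Corollary~\ref{cor:IntroBrCob}. Section~\ref{sec:OSz} proves Theorem~\ref{thm:IntroOSz}.

\section{Bordered algebra and 2-representations}\label{sec:Prelim}

\subsection{DA bimodules}

We work over $\F_2$, with bigradings $(\deg^q,\deg^h)$ and differentials of bidegree $(0,1)$. Put $\deg^\tot=\deg^q+\deg^h$. The symbols $q$ and $v$ denote the shifts by $(1,0)$ and $(-1,1)$. A generator of bidegree $(i,m)$ decategorifies to $(-1)^mq^i$, so $v$ decategorifies to $-q^{-1}$.

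All DA bimodules are finitely generated, strictly unital and left bounded, as in \cite[Section 2]{Man}. With $\boxtimes$ and homotopy classes of closed morphisms they form a bicategory \cite[Section 2.3]{LOT}. We call a DA bimodule \emph{dg} if $\delta^1_i=0$ for $i>2$, and a morphism \emph{strict} if it takes no algebra inputs. We use three standard facts.
\begin{enumerate}
\item[(F1)] A quasi-isomorphism of DA bimodules is a homotopy equivalence \cite[Corollary 2.4.4]{LOT}.
\item[(F2)] Let $\Tw(A)$ be the dg category of finitely generated bounded type D structures over $A$. A DA bimodule over $(A',A)$ is an $A_\infty$ functor from the one-generator type D structures over $A$ to $\Tw(A')$, and $\boxtimes$ is composition of the extended functors. Over a field, a quasi-equivalence has an $A_\infty$ inverse \cite[Theorem 2.9]{Sei}, which can be taken strictly unital \cite[Chapter 3]{LH}. Hence a DA bimodule inducing a quasi-equivalence $\Tw(A)\to\Tw(A')$ is invertible.
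\item[(F3)] The operation $-\boxtimes M$ is a dg functor, and so is $L\boxtimes-$ when $L$ is dg. A strict closed morphism $L\to L'$ of dg bimodules gives a natural transformation $L\boxtimes-\to L'\boxtimes-$. These statements hold on the nose, by the formulas for $\boxtimes$.
\end{enumerate}

\subsection{Morphisms of 2-representations}

We use the DA form of the definitions in \cite[Section 3.4]{Man}. A 2-representation of $\U^-$ provides a dg algebra $A$ with a weight decomposition, a dg DA bimodule $F^\vee$ raising weights by $\varepsilon_1-\varepsilon_2$, and an endomorphism $\tau$ of $F^\vee\boxtimes F^\vee$. The endomorphism satisfies $d\tau=\id$, $\tau^2=0$ and the braid relation.

\begin{definition}
A \emph{weak 1-morphism} $A\to A'$ is a weight-preserving DA bimodule $M$ over $(A',A)$ with a degree-zero homotopy equivalence $\varphi\colon M\boxtimes F^\vee\to F^\vee\boxtimes M$. It is a \emph{1-morphism} if $\varphi^{(2)}=(\id\boxtimes\varphi)\circ(\varphi\boxtimes\id)$ satisfies
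\begin{equation}\label{eq:Tau}
(\tau\boxtimes\id)\circ\varphi^{(2)}=\varphi^{(2)}\circ(\id\boxtimes\tau).
\end{equation}
The composite of $(M',\varphi')$ and $(M,\varphi)$ is $M'\boxtimes M$ with the map $(\varphi'\boxtimes\id)\circ(\id\boxtimes\varphi)$. A \emph{2-morphism} is a homotopy class of closed morphisms $f$, of any bidegree, such that $(\id\boxtimes f)\circ\varphi$ is homotopic to $\varphi'\circ(f\boxtimes\id)$.
\end{definition}

Call the resulting bicategory $\Rep_\DA(\U^-)$. The bicategory $\Rep(\U^-)$ is its AD version. The left dual $M\mapsto{}^\vee M$ identifies the two, reversing 1-morphisms and 2-morphisms and preserving the bidegrees of 2-morphisms.

Condition \eqref{eq:Tau} plays no role in the definition of 2-morphisms. We can therefore build functors out of weak 1-morphisms and verify \eqref{eq:Tau} afterwards.

\begin{lemma}\label{lem:Inverse}
If $(P,\varphi)$ is a weak 1-morphism and $P$ has an inverse $Q$, then there is a weak 1-morphism $(Q,\psi)$ forming an adjoint equivalence with $(P,\varphi)$.
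\end{lemma}

\begin{proof}
Choose a unit and counit making $(P,Q)$ an adjoint equivalence of DA bimodules. Omitting the symbol $\boxtimes$, let $\psi$ represent
\[
QF^\vee\simeq QF^\vee PQ\xrightarrow{\ Q\varphi^{-1}Q\ }QPF^\vee Q\simeq F^\vee Q.
\]
The triangle identities imply that the unit and counit are 2-morphisms.
\end{proof}

\begin{lemma}\label{lem:Tau}
Let $B$ be a 2-representation with $F^\vee\boxtimes F^\vee=0$.
\begin{enumerate}
\item Every weak 1-morphism from or to $B$ is a 1-morphism.
\item Let $(L,\varphi_L)$ be a weak 1-morphism from $B$, with $L$ dg and $\varphi_L$ strict. Its composite with any weak 1-morphism $(Q,\psi)$ to $B$ is a 1-morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), either the source or the target of \eqref{eq:Tau} is zero. In (2), (F3) gives
\[
\varphi^{(2)}=(F^\vee\varphi_LQ)\circ(F^\vee L\psi)\circ(\varphi_LQF^\vee)\circ(L\psi F^\vee).
\]
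Again by (F3), the composite of the middle two maps equals $(\varphi_LF^\vee Q)\circ(LF^\vee\psi)$. This factors through $LF^\vee F^\vee Q=0$, so $\varphi^{(2)}=0$.
\end{proof}

\subsection{The 2-representations \texorpdfstring{$\A_\K$}{AK}}

Let $\K=(K_1,\dots,K_n)$ be a composition of $K$ with positive parts; zero parts of a $\gl(n)$ weight are always deleted. Put $K_{<s}=K_1+\cdots+K_{s-1}$ and
\[
R=R_\K=\F_2[x_1,\dots,x_K]^{S_{K_1}\times\cdots\times S_{K_n}},
\]
with each $x_i$ in bidegree $(-2,2)$. This is a polynomial ring in the elementary symmetric functions $e_{i,1},\dots,e_{i,K_i}$ of the blocks of variables, and \emph{monomial} will mean monomial in these. Set
\[
c_i=e_{i,K_i},\qquad c_I=\prod_{i\in I}c_i,\qquad c=c_1\cdots c_n=x_1\cdots x_K,\qquad \supp\mu=\{i:c_i\mid\mu\}.
\]
We write $[n]=\{1,\dots,n\}$. Intervals $(a,b]$ consist of integers, and are empty if $a\geq b$.

A \emph{diagram} is a bijection $\phi\colon S\to S'$ between subsets of $[n]$ with $\phi(i)\geq i$ for all $i$. A \emph{crossing} is a pair $i<i'$ with $\phi(i)>\phi(i')$. The product $\phi'\phi$ is $\phi'\circ\phi$ if this is defined and the crossing numbers add, and is zero otherwise. The differential of $\phi$ is the sum of the diagrams obtained by exchanging the two values at a crossing, keeping only those with exactly one crossing fewer.

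The algebra $\A_\K$ is the $R$-algebra spanned by diagrams, modulo the relations
\begin{equation}\label{eq:Kill}
c_i\phi=0\quad\text{unless $\phi$ has the horizontal strand $i\mapsto i$.}
\end{equation}
It has a basis of elements $\mu\phi$, where $\mu$ is a monomial and $\phi$ fixes $\supp\mu$ pointwise. We label an idempotent $1_T$ by its set $T=[n]\setminus S$ of \emph{holes}, which are the letters $\ru$ of \cite{Man}; occupied positions are the letters $\ro$. An idempotent with $j$ holes has weight $j\varepsilon_1+(K-j)\varepsilon_2$, which we abbreviate to \emph{weight $j$}.

The bimodule $F^\vee$ is defined by the same rules from diagrams $S\to S'\cup\{\infty\}$. Write $\lambda_{t,s}$ for a diagram whose only moving strand is $t\mapsto s$, and $\gamma_s$ for one whose only moving strand is $s\mapsto\infty$. The horizontal strands will be clear from context. The elements $\gamma_s\in F^\vee1_T$, for $s\notin T$, are the generators of the DA bimodule $F^\vee$. Summing over occupied positions $u$, we have
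\begin{equation}\label{eq:Diff}
d\lambda_{t,s}=\sum_{t<u<s}\lambda_{t,u}\lambda_{u,s},\qquad d\gamma_s=\sum_{u>s}\lambda_{s,u}\gamma_u.
\end{equation}
The degrees are
\begin{equation}\label{eq:Degrees}
\begin{aligned}
\deg^q\gamma_s&=-K_{<s},&\deg^\tot\gamma_s&=-\#\{\text{holes left of }s\},\\
\deg^q\lambda_{t,s}&=K_{<s}-K_{<t},&\deg^\tot\lambda_{t,s}&=1+\#\{\text{holes strictly between $t$ and $s$}\}.
\end{aligned}
\end{equation}

This description agrees with the definition by tensor products. For $\K=(1,\dots,1)$ it is the strands description of \cite[Section 4.2]{Man} and \cite[Theorem 8.3.1]{MR}, with $c_i^m$ recording a strand that winds $m$ times around the $i$th circle. In general, $\A_{K_i}$ is obtained from $\A_1$ by adjoining $e_{i,1},\dots,e_{i,K_i-1}$, and these variables pass through $\ootimes$ as scalars. For the degrees, \cite[Section 3.2]{Man} shifts the action of $F$ on a tensor factor by $q^{\omega_1+\omega_2}[\omega_2]$, where $\omega$ is the weight of the preceding factors. Dualizing gives the degree of $\gamma_s$, and \eqref{eq:Diff} then determines that of $\lambda_{t,s}$.

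\section{Filtered modules and singular Soergel bimodules}\label{sec:Filtered}

\subsection{Definitions}

In this section all modules lie in total degree zero and are graded by powers of $v$.

\begin{definition}
A \emph{filtered module of length $j$} is a graded $R$-module $X$ with graded submodules
\[
X=X^0\supset X^1\supset\cdots\supset X^j\supset cX.
\]
A filtered map $f\colon X\to X'$ is \emph{degenerate} if $f(X^{l-1})\subset (X')^l$ for some $1\leq l\leq j$. Sums of degenerate maps form a two-sided ideal, and $\mathrm{Fil}_j(\K)$ denotes the quotient category.
\end{definition}

An object with $X^{l-1}=X^l$ for some $l$ is zero in $\mathrm{Fil}_j(\K)$. Appending the step $X^{j+1}=cX$ preserves degenerate maps, so it defines a functor
\[
F^\vee\colon\mathrm{Fil}_j(\K)\to\mathrm{Fil}_{j+1}(\K),\qquad (F^\vee)^2=0.
\]

For a sequence $\ba$ given by $0=a_0\leq a_1\leq\cdots\leq a_j\leq n$, let $X_\ba$ be the module $R$ with steps $X_\ba^l=c_{(0,a_l]}R$. It is zero in $\mathrm{Fil}_j(\K)$ unless $0<a_1<\cdots<a_j$. In that case we call $\ba$ a \emph{state} and identify it with the subset $\{a_1,\dots,a_j\}$ of $[n]$. We have $F^\vee X_\ba=X_{(\ba,n)}$. For states $\ba$ and $\bb$ we always write
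\[
I_l=(a_{l-1},a_l],\qquad J_l=(b_{l-1},b_l],\qquad \Bx(\ba)=I_1\times\cdots\times I_j.
\]

\begin{lemma}\label{lem:Basis}
In $\mathrm{Fil}_j(\K)$, the space $\Hom(X_\ba,X_\bb)$ has as a basis the monomials $\mu$ such that
\begin{equation}\label{eq:Basis1}
(a_l,b_l]\subset\supp\mu\quad\text{and}\quad(a_{l-1},b_l]\not\subset\supp\mu\qquad(1\leq l\leq j).
\end{equation}
This condition is equivalent to the following one:
\begin{equation}\label{eq:Basis2}
\text{the numbers }y_l=\max(J_l\setminus\supp\mu)\text{ exist, and }\by\in\Bx(\ba).
\end{equation}
Thus $\Hom(X_\ba,X_\bb)\cong R/(c_{I_1\cap J_1},\dots,c_{I_j\cap J_j})$, with generator $m_{\ba\bb}=\prod_lc_{(a_l,b_l]}$.
\end{lemma}

\begin{proof}
Multiplication by $f\in R$ is filtered if and only if every $c_{(a_l,b_l]}$ divides $f$. It is then degenerate if and only if some $c_{(a_{l-1},b_l]}$ divides $f$. The filtered maps and the sums of degenerate maps are therefore monomial ideals, which gives \eqref{eq:Basis1}.

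Assume \eqref{eq:Basis1}, and let $y$ be the largest element of $(a_{l-1},b_l]\setminus\supp\mu$. The inclusions in \eqref{eq:Basis1} for $l$ and $l-1$ give $y\leq a_l$ and $y>b_{l-1}$. Hence $y=y_l$ and $y_l\in I_l$. Conversely, \eqref{eq:Basis2} gives $(a_l,b_l]\subset(y_l,b_l]\subset\supp\mu$ and $y_l\in(a_{l-1},b_l]\setminus\supp\mu$.

If some $I_l\cap J_l$ is empty, then \eqref{eq:Basis2} never holds. Otherwise the intervals $(a_l,b_l]$ are disjoint from each other and from every $I_m\cap J_m$. The basis then consists of the monomials $m_{\ba\bb}\mu'$ with $\mu'$ divisible by no $c_{I_l\cap J_l}$.
\end{proof}

Let $\Cc_j(\K)\subset\mathrm{Fil}_j(\K)$ be the full subcategory of objects isomorphic to finite sums of shifts of the $X_\ba$. The degree-zero endomorphism ring of each nonzero $X_\ba$ is $\F_2$. So $\Cc_j(\K)$ is Krull--Schmidt, and in particular closed under summands.

\begin{definition}
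The algebra $\B_\K$ has one idempotent $1_\ba$ of weight $j$ for each state of length $j$. We set $1_\ba\B_\K1_\bb=\Hom(X_\ba,X_\bb)$, with product $fg=g\circ f$ and zero differential. The augmentation kills all basis monomials other than the identities.
\end{definition}

The category $\Cc_j(\K)$ is that of finitely generated graded projective $\B_\K$-modules of weight $j$. A graded additive functor from such a category to bounded complexes in another is thus a dg DA bimodule, and composition corresponds to $\boxtimes$. In particular $F^\vee$ is a DA bimodule, with one generator for each state not containing $n$. Since $F^\vee\boxtimes F^\vee=0$, the choice $\tau=0$ makes $\B_\K$ a 2-representation of $\U^-$.

\subsection{The action}

Suppose $\K'$ is obtained from $\K$ by merging the parts $K_p=k$ and $K_{p+1}=k'$. Write $R'=R_{\K'}\subset R$, so that $c'_p=c_pc_{p+1}$. The ring $R$ is a $(R,R')$-bimodule $\Ind$ and a $(R',R)$-bimodule $\Res$. Classically, $R$ is free over $R'$ with graded rank the Gaussian binomial $\binom{k+k'}{k}_{v^2}$, and $\Hom_{R'}(R,R')\cong v^{-2kk'}R$.

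The objects of $\SSBim_K$ are the compositions of $K$. Its 1-morphisms are obtained from the bimodules $\Ind$ and $\Res$ by tensor products, shifts by $v$, sums and summands, and its 2-morphisms are all bimodule maps; compare \cite{Wil}. Every 1-morphism is free on each side and has adjoints on both sides in $\SSBim_K$. The left and right actions of $c$ on it agree.

Let $\sigma\colon\{0,\dots,n\}\setminus\{p\}\to\{0,\dots,n-1\}$ be the increasing bijection, so that $c_{(0,a]}=c'_{(0,\sigma a]}$. For a state $\ba$ containing $p$, let $\ba^\pm$ be the sequence obtained by replacing $p$ with $p\pm1$. Put
\[
\nu_+=\binom{k+k'-1}{k-1}_{v^2},\qquad \nu_-=v^{2k}\binom{k+k'-1}{k}_{v^2},\qquad \nu=\nu_++\nu_-.
\]

\begin{lemma}\label{lem:Res}
If $p\notin\ba$, then $\Ind\otimes X_{\sigma\ba}\cong X_\ba$ and $\Res\otimes X_\ba\cong\nu X_{\sigma\ba}$. If $p\in\ba$, then
\[
\Res\otimes X_\ba\cong\nu_+X_{\sigma\ba^+}\oplus\nu_-X_{\sigma\ba^-}.
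\]
\end{lemma}

\begin{proof}
Consider the exact sequence
\[
0\to v^{2k}R/c_{p+1}R\xrightarrow{\ c_p\ }R/c'_pR\to R/c_pR\to0.
\]
Dividing by a top elementary symmetric function removes one variable from a block. So the outer terms are free over $R'/c'_pR'$, of graded ranks $\nu_-$ and $\nu_+$ respectively. Lift a homogeneous basis of the left term to elements of $c_pR$, and lift one of the right term to $R$. By the graded Nakayama lemma, these lifts together form an $R'$-basis of $R$. We obtain free $R'$-modules $R_\pm$ of ranks $\nu_\pm$ with
\[
R=R_+\oplus R_-,\qquad c_pR=c'_pR_+\oplus R_-.
\]
For $a\neq p$, the submodule $c_{(0,a]}R$ is $c'_{(0,\sigma a]}R_+\oplus c'_{(0,\sigma a]}R_-$. For $a=p$ it is $c'_{(0,p]}R_+\oplus c'_{(0,p-1]}R_-$. This proves both formulas for $\Res$. The formula for $\Ind$ follows from $c_{(0,a]}=c'_{(0,\sigma a]}$.
\end{proof}

\begin{proposition}\label{prop:ActionB}
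Tensor product defines a functor of bicategories
\[
\Psi_\B\colon\mathcal K^b(\SSBim_K)\to\Rep_\DA(\U^-),\qquad\K\mapsto\B_\K.
\]
Each $\Psi_\B(M)$ is dg, and its structure map $\varphi$ is a strict isomorphism.
\end{proposition}

\begin{proof}
A singular Soergel bimodule $M$ is right flat and centralizes $c$. Hence $M\otimes X$, with steps $M\otimes X^l$, is again a filtered module. This operation preserves degenerate maps, and it is natural in $M$ and compatible with tensor products. By Lemma~\ref{lem:Res} and closure under summands, it preserves the categories $\Cc_j$.

The equality $M\otimes cX=c(M\otimes X)$ says that $M\otimes F^\vee X=F^\vee(M\otimes X)$, naturally in both $M$ and $X$. We take this identification as $\varphi$. For a bounded complex $M$, apply these constructions term by term, placing cohomological degree $i$ in total degree $i$. Chain maps then commute strictly with $\varphi$, and homotopies give homotopies. Condition \eqref{eq:Tau} holds by Lemma~\ref{lem:Tau}(1).
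\end{proof}

\subsection{2-morphisms}

\begin{proposition}\label{prop:FF}
Let $M$ and $M'$ be singular Soergel bimodules. The 2-morphisms $\Psi_\B(M)\to\Psi_\B(M')$ vanish in negative total degree. In total degree zero they are in bijection with the bimodule maps $M\to M'$.
\end{proposition}

\begin{proof}
The algebras and bimodules involved lie in total degree zero, so a DA morphism of total degree $i$ has exactly $i$ algebra inputs. There are thus no morphisms for $i<0$, and no homotopies between morphisms with $i=0$. A 2-morphism of total degree zero is then a natural transformation $\eta\colon M\otimes-\to M'\otimes-$, on all the categories $\Cc_j$, with $\eta_{F^\vee X}=F^\vee\eta_X$.

The category $\Cc_0$ consists of free modules, so the weight $0$ part of $\eta$ is a bimodule map. It remains to show that $\eta=0$ if this map is zero. We use induction on $j$.

Given a state $\ba$ of length $j\geq1$, let $\ba'=(a_1,\dots,a_{j-1},n)$. The object $X_{\ba'}$ is in the image of $F^\vee$, so $\eta$ vanishes on it. Let $\iota\colon X_\ba\to X_{\ba'}$ be multiplication by $c_{(a_j,n]}$. By \eqref{eq:Basis1}, composition with $\iota$ sends distinct basis monomials of $\Hom(X_\bb,X_\ba)$ to distinct basis monomials, since it only enlarges supports beyond $a_j$. So $\iota$ is a monomorphism in $\Cc_j$.

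The functor $M'\otimes-$ has a left adjoint by Proposition~\ref{prop:ActionB}, so $M'\otimes\iota$ is also a monomorphism. Naturality gives $(M'\otimes\iota)\circ\eta_{X_\ba}=\eta_{X_{\ba'}}\circ(M\otimes\iota)=0$, and therefore $\eta_{X_\ba}=0$.
\end{proof}

\section{Change-of-basis bimodules}\label{sec:COB}

In this section $\K$ is fixed, and we write $\A$ and $\B$ for $\A_\K$ and $\B_\K$.

\subsection{Definition of the bimodule}

We regard an element $\bt$ of $\Bx(\ba)$ as a set of holes, and write $\bt[l\to s]$ for the result of replacing $t_l$ by $s$.

\begin{definition}
For a state $\ba$ of length $j$, let $P_\ba=\bigoplus_{\bt\in\Bx(\ba)}\A1_\bt\,\xi_\bt$, with
\[
d\xi_\bt=\sum_{l=1}^j\ \sum_{t_l<s\leq a_l}\lambda_{t_l,s}\,\xi_{\bt[l\to s]},\qquad
\deg^q\xi_\bt=-\sum_lK_{<t_l},\qquad\deg^\tot\xi_\bt=-\binom j2.
\]
For a filtered map $f\colon X_\ba\to X_\bb$, viewed as an element of $R$, define $\rho_f\colon P_\ba\to P_\bb$ by
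\[
\rho_f(\xi_\bt)=\begin{cases}f\xi_\bt&\text{if }\bt\in\Bx(\bb),\\0&\text{otherwise.}\end{cases}
\]
\end{definition}

In $d^2\xi_\bt$, terms that move two different holes cancel in pairs, and the remaining terms cancel by \eqref{eq:Diff}. By \eqref{eq:Degrees}, $d$ has bidegree $(0,1)$. So $P_\ba$ is a bounded type D structure.

\begin{proposition}
The maps $\rho_f$ make $P=\bigoplus_\ba P_\ba$ a dg DA bimodule over $(\A,\B)$.
\end{proposition}

\begin{proof}
We repeatedly use \eqref{eq:Kill} and the fact that $c_i\mid f$ whenever $i$ lies in some $(a_l,b_l]$.

To see that $\rho_f$ is closed, let $\bt\in\Bx(\ba)$ and $\bt'=\bt[l\to s]\in\Bx(\bb)$ with $s>t_l$. We compare the coefficients of $\xi_{\bt'}$ in $d\rho_f(\xi_\bt)$ and $\rho_f(d\xi_\bt)$. The first is $f\lambda_{t_l,s}$ if $\bt\in\Bx(\bb)$, and zero otherwise. The second is $f\lambda_{t_l,s}$ if $\bt'\in\Bx(\ba)$, and zero otherwise. If $\bt\notin\Bx(\bb)$, then $t_l\in(a_{l-1},b_{l-1}]$. If $\bt'\notin\Bx(\ba)$, then $s\in(a_l,b_l]$. In either case $f\lambda_{t_l,s}=0$, so the coefficients always agree.

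Next let $g\colon X_\bb\to X_\be$ be filtered. The maps $\rho_g\rho_f$ and $\rho_{gf}$ can differ on $\xi_\bt$ only if $\bt$ lies in $\Bx(\ba)$ and $\Bx(\be)$ but not in $\Bx(\bb)$. Then some $t_l$ lies in $(a_{l-1},b_{l-1}]$ or in $(b_l,e_l]$. So $c_{t_l}\mid gf$, and both maps kill $\xi_\bt$.

Finally, if $f$ is degenerate then some $c_{(a_{l-1},b_l]}$ divides $f$. Every $\bt\in\Bx(\ba)\cap\Bx(\bb)$ has $t_l\in(a_{l-1},b_l]$, so $\rho_f=0$.
\end{proof}

\subsection{Invertibility}

The differential of $P_\bb$ preserves the monomial $\mu$ in a basis element $\mu\phi\,\xi_\bt$. We can thus compute homology one monomial at a time.

\begin{lemma}\label{lem:Homology}
Fix a state $\bb$ of length $j$, a $j$-element set $T\subset[n]$ and a monomial $\mu$. Let $C$ be the summand of $1_TP_\bb$ spanned by the basis elements $\mu\phi\,\xi_\bt$. If the numbers $y_l=\max(J_l\setminus\supp\mu)$ exist and $T=\by$, then $C$ has the single basis element $\mu\xi_T$. Otherwise $C$ is acyclic.
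\end{lemma}

\begin{proof}
A basis element of $C$ is given by some $\bt\in\Bx(\bb)$ and a diagram $\phi\colon[n]\setminus\bt\to[n]\setminus T$ fixing $\supp\mu$ pointwise. In particular $t_l\notin\supp\mu$. So $C=0$ unless all the $y_l$ exist; assume that they do, and note that $t_l\leq y_l$. Let $z$ be the largest element of the symmetric difference of $T$ and $\by$, with $z=0$ if $T=\by$.

We claim that every basis element has the following form to the right of $z$: for $i>z$, we have $t_l=i$ if $i=y_l$, and $\phi(i)=i$ if $i\notin\by$. We use descending induction on $i$. All targets to the right of $i$ are already hit by horizontal strands, so a strand starting at $i$ must end at $i$.
\begin{itemize}
\item If $i=y_l$, then $i\in T$ is not a target. So no strand starts at $i$, and $i=t_l$.
\item If $i\notin\by$, then $i\notin\bt$. Indeed, $i=t_l$ would give $y_l>i$, and hence $t_l=y_l$ by induction. So a strand starts at $i$, and $\phi(i)=i$.
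\end{itemize}
This proves the claim, and it proves the lemma when $z=0$. If $z\in T\setminus\by$, the same reasoning shows that a strand starts at $z$ and has no available target, so $C=0$.

Suppose now that $z=y_m\notin T$. Given a basis element, put $u=\phi^{-1}(z)$. Since $u\leq z$, we have $u\in J_l$ for some $l\leq m$, and so $t_l\leq y_l\leq z$. Also $u\notin\supp\mu$, because $z\notin\supp\mu$. We may therefore replace the strand $u\mapsto z$ by $t_l\mapsto z$ and replace $\bt$ by $\bt[l\to u]$. This operation is a fixed-point-free involution of the basis.

When $t_l<u$, the partner of $\mu\phi\,\xi_\bt$ is the term $\mu\phi\lambda_{t_l,u}\,\xi_{\bt[l\to u]}$ of its differential. This product is nonzero. The strand $t_l\mapsto u$ crosses only strands starting to the left of $u$. By the claim, the strand $u\mapsto z$ crosses only strands starting to the right of $u$.

Filter $C$ by
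\[
\Theta(\phi)=\sum_i i\cdot\max(z-\phi(i),0).
\]
By the claim, every moving strand ends at or to the left of $z$. A crossing $i<i'$ therefore has $\phi(i')<\phi(i)\leq z$, and resolving it strictly decreases $\Theta$. Passing from $\phi$ to a nonzero term $\phi\lambda_{t_l,s}$ changes $\Theta$ by $(t_l-s)(z-\phi(s))$, where $\phi(s)\leq z$. This change is negative unless $\phi(s)=z$. So the associated graded differential consists exactly of the arrows between partners. The associated graded complex is acyclic, and hence so is the finite-dimensional complex $C$.
\end{proof}

\begin{proposition}\label{prop:Invertible}
The DA bimodule $P$ is invertible.
\end{proposition}

\begin{proof}
The complex $\Hom_\A(P_\ba,P_\bb)$ splits according to monomials. It has a finite filtration, by $\sum_lt_l$, whose graded pieces are the complexes $1_\bt P_\bb$ for $\bt\in\Bx(\ba)$. By Lemma~\ref{lem:Homology}, its $\mu$-summand has one-dimensional homology if \eqref{eq:Basis2} holds, and is acyclic otherwise.

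When \eqref{eq:Basis2} holds, $\rho_\mu(\xi_\by)=\mu\xi_\by\neq0$. In a boundary, all matrix entries are combinations of diagrams with a moving strand, so $\rho_\mu$ is not a boundary. By Lemma~\ref{lem:Basis}, the map $\rho\colon\Hom(X_\ba,X_\bb)\to\Hom_\A(P_\ba,P_\bb)$ is a quasi-isomorphism. It follows that $P\boxtimes-\colon\Tw(\B)\to\Tw(\A)$ is fully faithful on homology.

The generator $\xi_\ba$ of $P_\ba$ is closed, and every other generator $\xi_\bt$ has $\sum_lt_l<\sum_la_l$. By induction on $\sum_la_l$, each $\A1_\ba$ lies in the triangulated category generated by the shifts of the $P_\bb$. So $P\boxtimes-$ is a quasi-equivalence, and (F2) applies.
\end{proof}

\subsection{2-representation morphism structure}

If $a_j<n$, the summand of $P\boxtimes F^\vee$ at $\ba$ is $P_{(\ba,n)}$; if $a_j=n$, it is zero. Define
\[
\varphi_P\colon P\boxtimes F^\vee\to F^\vee\boxtimes P,\qquad \xi_{(\bt,s)}\mapsto\gamma_s\otimes\xi_\bt\quad(\bt\in\Bx(\ba),\ a_j<s\leq n).
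\]

\begin{proposition}\label{prop:PhiP}
The map $\varphi_P$ is a strict homotopy equivalence of degree zero.
\end{proposition}

\begin{proof}
It has degree zero by \eqref{eq:Degrees}, since all $j$ holes of $\bt$ lie to the left of $s$. The generators of $F^\vee\boxtimes P_\ba$ are $\gamma_s\otimes\xi_\bt$ with $s\notin\bt$, and
\begin{equation}\label{eq:FP}
d(\gamma_s\otimes\xi_\bt)=\sum_{u>s,\ u\notin\bt}\lambda_{s,u}\gamma_u\otimes\xi_\bt+\sum_l\sum_{t_l<u\leq a_l}\gamma_s\lambda_{t_l,u}\otimes\xi_{\bt[l\to u]}.
\end{equation}
Here $\gamma_s\lambda_{t_l,u}$ equals $\gamma_{t_l}$ if $s=u$, equals zero if $t_l<s<u$, and equals $\lambda_{t_l,u}\gamma_s$ otherwise. For $s>a_j$, formula \eqref{eq:FP} is therefore the differential of $P_{(\ba,n)}$. So $\varphi_P$ is an injective chain map.

Let $f\colon X_\ba\to X_\bb$ be filtered. The maps $\varphi_P\circ\rho_{F^\vee f}$ and $(\id\otimes\rho_f)\circ\varphi_P$ can differ on $\xi_{(\bt,s)}$ only when $a_j<s\leq b_j$. In that case $c_s\mid f$ and $c_s\gamma_s=0$, so both vanish. Thus $\varphi_P$ is a map of bimodules.

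The cokernel at $\ba$ is generated by the $\gamma_s\otimes\xi_\bt$ with $s\leq a_j$. Each such $s$ lies in some $I_l$, and exchanging $s$ with $t_l$ pairs off the generators. Filter the cokernel by $s+\sum_lt_l$. The only terms of \eqref{eq:FP} that preserve this number are the arrows
\[
\gamma_s\otimes\xi_\bt\mapsto\gamma_{t_l}\otimes\xi_{\bt[l\to s]}\qquad(t_l<s\leq a_l)
\]
between partners, and all other terms increase it. So the cokernel is acyclic, and (F1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:IntroCOB}]
By Propositions~\ref{prop:Invertible} and \ref{prop:PhiP} and Lemma~\ref{lem:Inverse}, $(P,\varphi_P)$ is part of an adjoint equivalence with some $(Q,\psi)$. By Lemma~\ref{lem:Tau}, these two and their composites are 1-morphisms. Taking left duals gives the equivalence in $\Rep(\U^-)$.
\end{proof}

In weight $0$, and in all weights when $n=1$, the bimodule $P$ is the identity. We take $Q$ to be the identity in these cases.

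\section{A skew Howe 2-action}\label{sec:Howe}

\subsection{The functor}\label{sec:Functor}

\begin{proof}[Proof of Theorem~\ref{thm:IntroMain}]
For a complex $M$ of singular Soergel bimodules from $\K$ to $\K'$, put
\[
\Psi_\DA(M)=P^{\K'}\boxtimes\Psi_\B(M)\boxtimes Q^{\K},
\]
where $P^\K$ and $Q^\K$ are the bimodules of Section~\ref{sec:COB} for $\K$. Conjugating a functor of bicategories by adjoint equivalences gives another such functor, with the same spaces of 2-morphisms.

The bimodule $L=P^{\K'}\boxtimes\Psi_\B(M)$ is dg and has a strict structure map. By Lemma~\ref{lem:Tau}(2), $\Psi_\DA(M)$ satisfies \eqref{eq:Tau}, and so does any composite of such 1-morphisms. Hence $\Psi_\DA$ takes values in $\Rep_\DA(\U^-)$. Its 2-morphisms are described by Proposition~\ref{prop:FF}.

To pass to AD bimodules, let $M^\vee=\Hom_{R_\K}(M,R_\K)$ be the right dual. We have $\Res^\vee\cong\Ind$ and $\Ind^\vee\cong v^{-2kk'}\Res$. So $M\mapsto M^\vee$ is a self-equivalence of $\SSBim_K$, and of its homotopy 2-category, that reverses 1-morphisms and 2-morphisms. The functor
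\[
\Psi(M)={}^\vee\bigl(\Psi_\DA(M^\vee)\bigr)
\]
has the stated properties.
\end{proof}

In weight $0$, the bimodule $\Psi(M)$ is $M$ itself.

\subsection{Trivalent vertices and their decategorification}

For the merge of parts $K_p=k$ and $K_{p+1}=k'$, define
\[
\Lambda_{k,k'}=\Psi_\DA(\Ind),\qquad Y_{k,k'}=\Psi_\DA(q^{kk'}\Res).
\]
Then ${}^\vee\Lambda_{k,k'}=\Psi(\Res)$, and ${}^\vee Y_{k,k'}$ is the image under $\Psi$ of a shift of $\Ind$.

As in \cite[Section 2.8]{Man}, a DA bimodule decategorifies to the matrix of Euler characteristics of its generators. For its left dual, one transposes this matrix and inverts $q$. In $\wedge_q^kV$, the letters $\ru$ and $\ro$ stand for $|0\rangle\wedge|1\rangle^{k-1}$ and $|1\rangle^k$. Square brackets below denote balanced quantum integers and binomials.

\begin{proposition}\label{prop:Decat}
The decategorifications of ${}^\vee\Lambda_{k,k'}$ and ${}^\vee Y_{k,k'}$ are the identity on the tensor factors not involved in the merge. On the remaining factors they are given by
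\begin{align*}
{}^\vee\Lambda_{k,k'}&\colon\quad\ru\ru\mapsto0,\qquad\ro\ru\mapsto(-q)^k\ru,\qquad\ru\ro\mapsto\ru,\qquad\ro\ro\mapsto\ro;\\
{}^\vee Y_{k,k'}&\colon\quad\ru\mapsto(-1)^k\qb{k+k'-1}{k}\ro\ru+q^{-k'}\qb{k+k'-1}{k-1}\ru\ro,\qquad\ro\mapsto\qb{k+k'}{k}\ro\ro.
\end{align*}
\end{proposition}

\begin{proof}
Identify the weight $j$ part of $K_0(\A_\K)$ with the $j$th exterior power of a space with basis $\delta_1,\dots,\delta_n$, by setting
\[
\delta_{t_1}\wedge\cdots\wedge\delta_{t_j}=(-1)^{\binom j2}v^{\sum_lK_{<t_l}}[\A_\K1_\bt]\qquad(t_1<\cdots<t_j).
\]
With $\pi_a=\delta_1+\cdots+\delta_a$, we have $[P_\ba]=\pi_{a_1}\wedge\cdots\wedge\pi_{a_j}$. The right side vanishes for the weakly increasing sequences with $X_\ba=0$.

By Lemma~\ref{lem:Res}, $\Psi_\DA(\Ind)$ acts as the exterior power of the map $\pi'_{\sigma a}\mapsto\pi_a$. This map sends $\delta'_p$ to $\delta_p+\delta_{p+1}$ and relabels the other basis vectors. Likewise $\Psi_\DA(\Res)$ acts as $\nu$ times the exterior power of the map
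\[
\pi_a\mapsto\pi'_{\sigma a}\quad(a\neq p),\qquad\pi_p\mapsto(\nu_+\pi'_p+\nu_-\pi'_{p-1})/\nu.
\]
This map sends $\delta_p$ to $(\nu_+/\nu)\delta'_p$, sends $\delta_{p+1}$ to $(\nu_-/\nu)\delta'_p$, and relabels the other basis vectors. Both actions are therefore local, and they are given by
\begin{align*}
\Ind&\colon\quad\ru\mapsto v^k\ro\ru+\ru\ro,\qquad\ro\mapsto\ro\ro;\\
\Res&\colon\quad\ru\ru\mapsto0,\qquad\ro\ru\mapsto v^{-k}\nu_-\ru,\qquad\ru\ro\mapsto\nu_+\ru,\qquad\ro\ro\mapsto\nu\ro.
\end{align*}
Now put $v=-q^{-1}$, so that $\binom mi_{v^2}=q^{-i(m-i)}\qb mi$. Multiply the second line by $q^{kk'}$, transpose both lines, and invert $q$.
\end{proof}

\subsection{The categorified quantum group}\label{sec:Schur}

We use the equivariant 2-representation of Khovanov--Lauda \cite[Section 6.3]{KL}, in the $\gl(n)$ form of \cite[Section 4]{MSV}. It is a 2-functor $\Gamma\colon\Sc(n,K)\to\SSBim_K$ sending a weight $\K$ to $R_\K$. Its defining formulas are integral, so it makes sense over $\F_2$. Up to shift, it sends $\mathcal F_i\mathbf 1_\K$ to induction followed by restriction through the composition $(\dots,K_i-1,1,K_{i+1},\dots)$. It sends $\mathcal E_i\mathbf 1_\K$ to induction followed by restriction through $(\dots,K_i,1,K_{i+1}-1,\dots)$.

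\begin{proof}[Proof of Theorem~\ref{thm:IntroHowe}]
Take $\Psi\circ\Gamma$, choosing the shifts of the generating 1-morphisms so that, with $(k,k')=(K_i,K_{i+1})$,
\[
\mathcal F_i\mathbf 1_\K\mapsto{}^\vee\Lambda_{1,k'}\boxtimes{}^\vee Y_{k-1,1},\qquad
\mathcal E_i\mathbf 1_\K\mapsto{}^\vee\Lambda_{k,1}\boxtimes{}^\vee Y_{1,k'-1}.
\]
A vertex with a label $0$ is read as the identity. These shifts determine the bigrading on the 2-morphisms of $\Sc(n,K)$.

The action of $\U^-$ on $\A_\K$ decategorifies correctly by \cite[Corollary 1.2]{Man}. For the $\gl(n)$ action, we compose the maps of Proposition~\ref{prop:Decat}. When both vertices are present, the result on the factors $i$ and $i+1$ is as follows.
\[
\begin{array}{c|c|c}
&\text{image under }\mathcal F_i&\text{image under }\mathcal E_i\\ \hline
\ru\ru&-[k-1]\,\ru\ru&-[k'-1]\,\ru\ru\\
\ro\ru&-q[k]\,\ro\ru&-[k'-1]\,\ro\ru+(-1)^kq^{1+k-k'}\,\ru\ro\\
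\ru\ro&(-1)^{k-1}\ro\ru+q^{-1}[k-1]\,\ru\ro&[k']\,\ru\ro\\
\ro\ro&[k]\,\ro\ro&[k']\,\ro\ro
\end{array}
\]
In the other cases the result is the identity or a single map from Proposition~\ref{prop:Decat}. In every case we obtain the matrix for the skew Howe action of $\gl(2)$ listed in \cite[Appendix A.3]{Man}. The generators $E_i$ and $F_i$ act on $\wedge_q^K(\C_q^{1|1}\otimes\C_q^n)$ by these matrices on the factors $i$ and $i+1$ \cite{QS}. This proves the categorification statement.

Now let $n=K=2$. The 1-morphism $\Lambda_{1,1}$ consists of $P_\varnothing$ and $P_{(2)}$, with $e_1$ acting as $x_1+x_2$ and $e_2$ acting as $x_1x_2$. Rename $\xi_\varnothing$, $\xi_1$, $\xi_2$ as $Z$, $Y$, $X$. The degrees, differential, actions and structure map are then those of $\Lambda$ in \cite[Section 5]{Man}.

The 1-morphism $Y$ of \cite[Section 6]{Man} is biadjoint to $\Lambda$ up to shift, by \cite[Theorem 1.9]{Man}. The same holds for $Y_{1,1}$, so the two are isomorphic up to shift. The shift is trivial, since in weight $0$ both have generators in bidegrees $(1,0)$ and $(-1,2)$.
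\end{proof}

\begin{remark}
The generating 2-morphisms of \cite[Section 8]{Man} are ordinary bimodule maps in weight $0$. By Theorem~\ref{thm:IntroMain}, they are the images of those maps under $\Psi$. Their components in the other weights are thus forced.
\end{remark}

\subsection{Braid cobordisms}\label{sec:BrCob}

Let $\K=(1,\dots,1)$, so that $R=\F_2[x_1,\dots,x_n]$. The Rouquier complex \cite{Rou}
\[
\T_i=\bigl(v^{-1}R\otimes_{R^{s_i}}R\xrightarrow{\ \text{mult}\ }v^{-1}R\bigr),
\]
with its first term in degree $0$, is invertible up to homotopy. Elias--Krasner \cite{EKr} extend Rouquier complexes to a monoidal functor from $\BrCob(n)$ to the homotopy category of the diagrammatic Soergel category. Their result holds over $\Z$ \cite[Section 5.2]{EKr}, and the diagrammatic category maps to Soergel bimodules \cite{EKh}.

\begin{proof}[Proof of Corollary~\ref{cor:IntroBrCob}]
Reduce this functor modulo $2$ and compose it with $\Psi$.
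\end{proof}

\section{Relationship with Ozsv\'ath--Szab\'o's Kauffman-states functor}\label{sec:OSz}

Throughout this section $\K=(1,\dots,1)$. We write $U_i=c_i=x_i$, and $\B_j$ for the weight $j$ part of $\B_\K$.

\subsection{The algebras}

The algebra $\B(n,k)$ of \cite[Section 3]{OSz} has idempotents indexed by the $k$-element subsets $\bx$ of $\{0,\dots,n\}$. We keep those with $0\notin\bx$, and call the resulting truncation $\B_r(n,k)$. (The mirror-image truncation is used in \cite{Man}.) We attach to $\bx$ the state $\ba=[n]\setminus\bx$, and to $\bx'$ the state $\bb=[n]\setminus\bx'$. Put $\alpha_i=\#\{l:a_l\geq i\}$ and $\beta_i=\#\{l:b_l\geq i\}$.

By definition, this algebra is a quotient of an $R$-algebra with one generator $f_{\bx,\bx'}$ for each pair of idempotents. The generator has $U_i$-weight $|\beta_i-\alpha_i|/2$, and products are corrected by the powers of $U_i$ that make weights additive. The exponent of $U_i$ in $m_{\ba\bb}$ is $|\beta_i-\alpha_i|/2+(\beta_i-\alpha_i)/2$. So the assignment $f_{\bx,\bx'}\mapsto m_{\ba\bb}$ is multiplicative.

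By \cite[Proposition 3.7]{OSz}, the quotient is zero between idempotents that are not close enough. Otherwise it is $R$ modulo the monomials of the generating intervals. In terms of states, being close enough means that all the $I_l\cap J_l$ are nonempty, and these are then the generating intervals. Lemma~\ref{lem:Basis} now gives
\[
\B_r(n,n-j)\cong\B_j.
\]
The generators $L_i$ and $R_i$ correspond to the elements $m_{\ba\bb}$ that move one entry by one step. The gradings agree once each $X_\ba$ is replaced by $\bar X_\ba=v^{-\sum_la_l}X_\ba$.

\begin{lemma}\label{lem:Rigid}
For $j\geq1$, a graded automorphism $\theta$ of $\B_j$ fixing every idempotent $1_\ba$ is the identity.
\end{lemma}

\begin{proof}
When $1_\ba\B_j1_\bb$ is nonzero, $m_{\ba\bb}$ is its only nonzero element of lowest degree in $v$. So $\theta$ fixes every $m_{\ba\bb}$, and it remains to show that it fixes every $U_i1_\ba$.

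If $i\in\ba$, let $\ba^-$ be obtained by replacing $i$ with $i-1$. Then $U_i1_\ba$ equals $m_{\ba\ba^-}m_{\ba^-\ba}$, or zero if $\ba^-$ is not a state. In both cases it is fixed.

If $i\notin\ba$ and $i\in I_l$, put $\bb=\ba[l\to i]$. Right multiplication by $m_{\ba\bb}$ is a map $1_\ba\B_j1_\ba\to1_\ba\B_j1_\bb$ commuting with $\theta$. It sends $U_i1_\ba$ to $m_{\ba\bb}U_i1_\bb$, which is fixed because $i\in\bb$. By Lemma~\ref{lem:Basis}, it is the quotient map that replaces the relation $c_{I_l}$ by $c_{(a_{l-1},i]}$. Its kernel in the degree of $U_i$ is therefore either zero or spanned by $U_i1_\ba$. In both cases $\theta$ fixes $U_i1_\ba$.

If $i>a_j$, put $\bb=\ba[j\to i]$. Left multiplication by $m_{\bb\ba}$ is a bijection $1_\ba\B_j1_\ba\to1_\bb\B_j1_\ba$, and the same argument applies.
\end{proof}

\subsection{The crossing bimodules}

Let $\mathcal P^i$ and $\mathcal N^i$ be the DA bimodules of \cite[Section 5]{OSz} for crossings between strands $i$ and $i+1$. We take all strands oriented downward, so that the algebras have no generators $C_i$. We reparametrize the Maslov and Alexander gradings as a bigrading, normalized as in \cite[Section 12]{Man}, where the signs of crossings are reversed. We need only the following properties, stated in terms of states.
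\begin{enumerate}
\item[(O1)] For an incoming state $\ba$ with $i\notin\ba$, the bimodule $\mathcal P^i$ has one generator $\mathbf N$. It has outgoing state $\ba$ and bidegree $(-1,1)$, and $\delta^1_1\mathbf N=0$.
\item[(O2)] For an incoming state with $i\in\ba$, it has a closed generator $\mathbf S$, with outgoing state $\ba$ and bidegree $(1,0)$. Let $\ba^\pm$ be obtained by replacing $i$ with $i\pm1$. There are also generators $\mathbf W$ and $\mathbf E$ of bidegree $(0,0)$ with outgoing states $\ba^-$ and $\ba^+$, whenever these are states. We have $\delta^1_1\mathbf W=L_i\otimes\mathbf S$ and $\delta^1_1\mathbf E=R_{i+1}\otimes\mathbf S$.
\item[(O3)] In weight $0$, it is $R$ with the right action twisted by exchanging $U_i$ and $U_{i+1}$.
\item[(O4)] The bimodules $\mathcal P^i$ and $\mathcal N^i$ are homotopy inverse \cite[Section 6]{OSz}.
\end{enumerate}
For both bimodules, an outgoing idempotent avoids $0$ whenever the incoming one does. They therefore restrict to the algebras $\B_j$, together with the equivalences in (O4).

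\begin{proof}[Proof of Theorem~\ref{thm:IntroOSz}]
We show that $\mathcal P^i\simeq\Psi_\B(\T_i)$. By (O4), it then follows that $\mathcal N^i\simeq\Psi_\B(\T_i^{-1})$.

In weight $0$, the complex $\T_i$ is quasi-isomorphic to the kernel of its differential. The kernel is generated by $x_i\otimes1+1\otimes x_i$, in bidegree $(-1,1)$, and it is the twisted bimodule of (O3). So the result holds by (F1).

Let $j\geq1$. In the proof of Lemma~\ref{lem:Res}, for $k=k'=1$, we may take $R_+=R'\cdot1$ and $R_-=R'\cdot U_i$. The multiplication map then has components $(1,U_i)$. If $i\notin\ba$, we get
\[
\T_i\otimes\bar X_\ba=\bigl(v^{-1}\bar X_\ba\oplus v\bar X_\ba\xrightarrow{(1,\ U_i)}v^{-1}\bar X_\ba\bigr)\simeq v\bar X_\ba.
\]
If $i\in\ba$, we get
\[
\T_i\otimes\bar X_\ba=\bigl(\bar X_{\ba^+}\oplus\bar X_{\ba^-}\xrightarrow{(R_{i+1},\ L_i)}v^{-1}\bar X_\ba\bigr).
\]
These are the type D structures described in (O1) and (O2), with the same degrees.

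Hence $\Omega=\Psi_\B(\T_i^{-1})\boxtimes\mathcal P^i$ satisfies $\Omega\boxtimes\bar X_\ba\simeq\bar X_\ba$ for every $\ba$. By homological perturbation, $\Omega$ is homotopy equivalent to a DA bimodule with one generator for each $\ba$, of degree zero and with both idempotents equal to $1_\ba$. Since $\B_j$ lies in total degree zero, only $\delta^1_2$ can be nonzero on this bimodule. It is thus given by a graded endomorphism $\theta$ of $\B_j$ fixing the idempotents.

By (O4), $\Omega$ is invertible, so $\theta$ is an automorphism. Lemma~\ref{lem:Rigid} gives $\theta=\id$. Therefore $\Omega$ is homotopy equivalent to the identity, and $\mathcal P^i\simeq\Psi_\B(\T_i)$.

Finally, composing the functor of Elias--Krasner with $\Psi_\B$ gives the braid cobordism maps.
\end{proof}

\end{document}
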